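\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}
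\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\title{The Riemann Singularity Theorem for Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. Riemann's singularity theorem
says that the theta divisor of the Jacobian has multiplicity $h^0(L)$ at a line bundle $L$
of degree $g-1$. Laszlo \cite{La} proved the same formula on the moduli spaces of stable
vector bundles. On a Prym variety the number of sections no longer determines the
multiplicity. This case was first studied by Mumford \cite{Mu}, and was settled by
Smith--Varley \cite{SV} and Casalaina-Martin \cite{CM1}:

\begin{main}\label{prym}
Let $\pi\colon\widetilde C\to C$ be a connected \'etale double cover, and let $L$ be a point
of its Prym variety in $\Pic^{2g-2}\widetilde C$. The multiplicity of the Prym theta divisor
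at $L$ is the largest of the numbers $\frac12h^0(L)$ and $h^0(M)$, where $M$ runs over the
line bundles on $C$ admitting a nonzero map $\pi^*M\to L$.
\end{main}

An extension to irreducible nodal curves is given in \cite{CM2}, and these results are
surveyed in \cite{CM3}.

Theta divisors also exist on the moduli stack $\Bun_G$ of principal $G$-bundles on $C$. If
$G$ is simple and simply connected, then $\Pic\Bun_G$ is infinite cyclic \cite{LS,So}, and
the divisors of sections of its positive generator are the theta divisors of \textsl{level
one}. In types $A$ and $C$ the generator is a determinant of cohomology, as in the theorems
of Riemann and Laszlo. In types $B$, $D$ and $G_2$ it is a Pfaffian. The Pfaffian divisors
have been studied by several authors \cite{LS,Ox,PR,Be}, but as far as we know their
multiplicities have not been determined in any rank greater than two. This paper determines
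them at every point, on every curve.

To state the result, let $V$ be an orthogonal representation of $G$ and let $\kappa$ be a
theta characteristic. A $G$-bundle $P$ gives a vector bundle $E=P(V)\otimes\kappa$ with a
nondegenerate symmetric form with values in $\omega_C$. On a component of $\Bun_G$ whose
general member has $H^0(E)=0$, the determinant of cohomology defines a divisor supported on
$\{H^0(E)\neq0\}$. It is twice an effective Cartier divisor $\Xi$, the \textsl{Pfaffian
divisor} \cite[\S7]{LS}. For the standard representation of $\Spin_n$, the divisor $\Xi$ is
defined exactly when $n$ or $\kappa$ is even. Put
$$m(E)=\max\{h^0(M): M\subseteq E\text{ a line subbundle}\}.$$

\begin{main}\label{pfaff}
Let $G$ be $\mathrm{O}_n$, $\mathrm{SO}_n$ or $\Spin_n$ with $n\geq3$ and $V=\CC^n$, or let
$G=G_2$ and $V=\CC^7$. Let $P$ be a $G$-bundle in a component of $\Bun_G$ on which $\Xi$ is
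defined, and let $E=P(V)\otimes\kappa$. Then
$$\mult_P\Xi=\max\left\{\tfrac12h^0(E),\ m(E)\right\}.$$
\end{main}

The bundle $P$ need not be semistable, and $M$ may or may not be isotropic. Multiplicities on
$\Bun_G$ are computed on a smooth chart. At a stable bundle with only central automorphisms
they agree with those on the coarse moduli space. The same proof applies to the higher rank
analogues of Prym varieties (Theorem~\ref{herm}), and in rank one it gives a short proof of
Theorem~\ref{prym}.

For $F_4$, $E_6$, $E_7$ and $E_8$ the generator is neither the determinant nor the Pfaffian
of a representation, and the theta divisors have no known cohomological description (compare
\cite{Fa}). There is, however, a form of Riemann's theorem which does not mention sections:
the multiplicity at $L$ is the least number of operations $L\mapsto L(p-q)$ needed to leave
the theta divisor. This form holds for all groups. An \textsl{elementary modification} of a
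$G$-bundle is a regluing at one point of $C$ by $\exp(X/z)$, where $X$ is a long root vector
and $z$ is a local coordinate.

\begin{main}\label{hecke}
Let $G$ be simple and simply connected, and let $\Theta$ be a theta divisor of level one on
$\Bun_G$. Then $\mult_P\Theta$ is the least number of successive elementary modifications
which transform $P$ into a bundle not lying on $\Theta$.
\end{main}

Most of the paper concerns Theorem~\ref{pfaff}. As in the work of Casalaina-Martin and
Friedman \cite[\S1]{CMF}, we express the multiplicity as the length of a cohomology module
along a test curve. The lower bound is then a first order calculation, made for Prym
varieties in \cite{SV} and \cite[Theorem 2.3]{CMF}. The difficulty is the upper bound, since
some sections may be unobstructed to first order in every direction. For Prym varieties it
was obtained by constructing special test curves and calculating second order obstructions on
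them, in \cite{CMF} when $h^0(L)=h^0(M)$ and in \cite{CM1} in general.

Here we use only the generic test curve. Along it, a vector field on the moduli space lowers
the order of a function by at most one. On the other hand, the derivative of the Szeg\H o
kernel along a suitable vector field is quadratic in the kernel. Variational formulas of this
kind are classical; see Fay \cite{Fay}, and \cite{BZB} for the relation of the kernel to
theta functions. Comparing the two facts shows that if the kernel has more than a simple pole
along the test curve, then its leading term takes values in a line subbundle $M$. A second
differentiation shows that the pole has order two, and bounds the multiplicity by $h^0(M)$.

Section 1 sets up the generic test curve and the variational formula, from which the theorems
of Riemann and Laszlo follow at once. Section 2 proves the multiplicity formula for families
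of orthogonal bundles satisfying a transitivity condition, and describes the tangent cone.
Section 3 checks this condition for the groups in Theorem~\ref{pfaff} and for hermitian
bundles on a double cover. Section 4, which is independent of the rest, proves
Theorem~\ref{hecke}.

\section{Determinant divisors}

\subsection{Preliminaries}

Let $K$ be the function field of $C$. A point of $C$ always means a complex point, and
``almost all'' means all but finitely many. For each $p\in C$ fix a local coordinate
$z_p\in K$, and use $dz_p$ to trivialize the fiber of $\omega_C$ at $p$. The \textsl{residue}
of a section $s$ of a vector bundle with at most a simple pole at $p$ is the vector
$(z_ps)(p)$.

Let $B$ be a smooth connected affine variety, and let $0\in B$ be a point with maximal ideal
$\fm$. Let $\cE$ be a vector bundle of rank $n$ on $C\times B$ whose restriction to a general
fiber $C\times\{y\}$ has $H^0=H^1=0$. Put $E=\cE|C\times\{0\}$ and $h=h^0(E)=h^1(E)$. All of
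our multiplicity statements are trivial for $h=0$, so we assume that $h>0$.

Near $0$, the cohomology of $\cE$ along $C$ is computed, compatibly with base change, by an
$h\times h$ matrix $A$ with entries in $\fm$. The \textsl{determinant divisor} $\Theta$ is
given by $\det A=0$. The derivative of $A$ along a tangent vector at $0$ is the map
$H^0(E)\to H^1(E)$ given by cup product with the Kodaira--Spencer class of that vector.

Let $F=\CC(B)$, and let $\nu$ be the valuation of $F$ given by the order of vanishing at $0$.
Let $R$ be its valuation ring, $t$ a uniformizer, and $k=R/tR$. The field $k$ is the function
field of the projectivized tangent space of $B$ at $0$, and $\Spec R\to B$ is the generic test
curve through $0$. Put
$$T=H^1(C_R,\cE_R),$$
and let $e\geq1$ be the least integer such that $t^eT=0$. Since $T$ is the cokernel of $A$
over $R$, we have:

\begin{lemma}\label{length}
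The multiplicity $\mult_0\Theta$ equals the length $\ell(T)$, and $T/tT=H^1(E_k)$. In
particular $\mult_0\Theta\geq h$, with equality if and only if $e=1$.\qed
\end{lemma}

We extend the notation $\nu$ in two ways. If $N$ is a free $R$-module and $x\in N\otimes F$,
then $\nu(x)$ is the supremum of the integers $j$ with $x\in t^jN$. This applies to the fiber
$\cE_p$ of $\cE_R$ at a point $p\in C$, which is free of rank $n$ over $R$. If $s$ is a
rational section of a vector bundle on $C\times B$, then $\nu(s)$ is its order of vanishing
along $C\times\{0\}$. Equivalently, it is the order of $s$ over the discrete valuation ring
$\widetilde R$ which is the local ring of $C_R$ at the generic point of the closed fiber
$C_k$. A bar denotes reduction modulo $t$.

Suppose that $s$ is regular on $U_F$, where $U\subseteq C$ is open and dense. Then
$\nu(s)\geq0$ if and only if $s$ is regular on $U_R$. It follows that
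\begin{equation}\label{values}
\nu(s(p))\geq\nu(s)\text{ for all }p\in U,\text{ with equality for almost all }p.
\end{equation}
Applying this to $z_ps$, we see that a residue of $s$ also has order at least $\nu(s)$.

\subsection{Sections with simple poles}

Let $\Lambda=\bigoplus_{p\in C}\cE_p$. Since $\cE_F$ has no cohomology, for each
$\lambda=(\lambda_p)\in\Lambda\otimes F$ there is a unique rational section $\sigma(\lambda)$
of $\cE_F$ which is regular off the support of $\lambda$ and has at most a simple pole, with
residue $\lambda_p$, at each $p$. The map $\sigma$ is $F$-linear; it is the Szeg\H o kernel of
$\cE_F$. Let $\delta\colon\Lambda\to T$ be the coboundary map.

\begin{lemma}\label{szego}
\begin{enumerate}
\item[\rm(i)] For $\lambda\in\Lambda$, $\delta(\lambda)=0$ if and only if
$\nu(\sigma(\lambda))\geq0$.
\item[\rm(ii)] For $\lambda\in\Lambda\otimes F$, $\nu(\sigma(\lambda))\geq\nu(\lambda)-e$.
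\item[\rm(iii)] Every infinite subset of $C$ contains a point $p$ for which some
$\lambda\in\cE_p$ has $\nu(\sigma(\lambda))=-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced effective divisor $D$ on $C$ gives an exact sequence
$$H^0(\cE_R(D))\to\bigoplus_{p\in D}\cE_p\xrightarrow{\ \delta\ }T\to H^1(\cE_R(D)).$$
This proves (i), and (ii) follows because $t^eT=0$. If $\deg D$ is large, the last term
vanishes. So $T$ is generated by the $\delta(\cE_p)$ with $p$ in any given infinite set. One
of these generators is not killed by $t^{e-1}$, which proves (iii).
\end{proof}

Fix a point $a\in C$ and a vector $\alpha\in\cE_a$ with $\nu(\sigma(\alpha))=-e$, and put
$$u=t^e\sigma(\alpha).$$
Then $\nu(u)=0$, and the residue of $u$ is divisible by $t$. Hence $\bar u$ is a nonzero
element of $H^0(E_k)=H^0(E)\otimes k$. An element of this space is an $H^0(E)$-valued
rational function on a projective space. By a \textsl{specialization} we mean its value at a
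general complex point.

\subsection{Derivations}

Let $\partial$ be a vector field on $B$, regarded also as a vector field on $C\times B$. A
\textsl{derivation} of $\cE$ along $\partial$ is an additive operator $\nabla$ with
$\nabla(fs)=\partial(f)s+f\nabla s$. In particular $\nabla$ is $\cO_C$-linear. Derivations
along $\partial$ exist locally, and their differences form a cocycle representing the
Kodaira--Spencer class of $\partial$ in $H^1(C\times B,\End\cE)$.

\begin{definition}
Let $\fg$ be a vector bundle on $C\times B$ with a homomorphism $\fg\to\End\cE$. The family
$\cE$ is \textsl{$\fg$-complete} if every class in the image of
$H^1(C\times B,\fg)\to H^1(C\times B,\End\cE)$ is the Kodaira--Spencer class of a vector
field on $B$.
\end{definition}

From now on we assume that $\cE$ is $\fg$-complete. Let $\fg_p$ be the fiber of $\fg_R$ at
$p$. It is generated over $R$ by the sections of $\fg$ over $\{p\}\times B$. We write $E_K$
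and $\fg_K$ for the spaces of rational sections of $E$ and of $\fg|C\times\{0\}$.

\begin{lemma}\label{variation}
Let $p\in C$, and let $\xi$ be a section of $\fg$ over $\{p\}\times B$. There is a derivation
$\nabla\colon\cE\to\cE(\{p\}\times B)$, along some vector field on $B$, such that
\begin{equation}\label{riccati}
\nabla\sigma(\lambda)=\sigma(\nabla\lambda)+\sigma\bigl(\xi\cdot\sigma(\lambda)(p)\bigr)
\end{equation}
for all $\lambda\in\Lambda\otimes F$ with $\lambda_p=0$. Moreover, $\nabla$ lowers $\nu$ by
at most one on such $\lambda$, and on rational sections of $\cE$ and of $\bigwedge^2\cE$.
\end{lemma}

\begin{proof}
On an affine open cover of $C\times B$, choose sections $\xi_i$ of $\fg(\{p\}\times B)$ with
residue $\xi$. The differences $\xi_j-\xi_i$ form a cocycle with values in $\fg$. By
completeness there are a vector field $\partial$ and local derivations $\nabla_i$ along
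$\partial$ with $\nabla_i-\nabla_j=\xi_j-\xi_i$. The operators $\nabla_i+\xi_i$ glue to a
derivation $\nabla$. If $s$ is regular at $p$, then $\nabla s$ has at most a simple pole
there, with residue $\xi s(p)$.

Since $\nabla$ is $\cO_C$-linear, it acts on $\cE_q\otimes F$ for $q\neq p$, and it takes a
section with a simple pole of residue $\lambda_q$ at $q$ to a section with at most a simple
pole, of residue $\nabla\lambda_q$. So the two sides of \eqref{riccati} have the same polar
parts, and they are equal because $H^0(\cE_F)=0$.

A regular vector field lowers the order of vanishing of a rational function along a smooth
subvariety by at most one. In a local frame at a point of $(C-\{p\})\times\{0\}$, the
operator $\nabla$ is $\partial$ plus a matrix of regular functions. This proves the last
assertion.
\end{proof}

\begin{proposition}\label{first}
If $p\neq a$ and $\xi\in\fg_p$, then $\nu(\sigma(\xi u(p)))\geq-1$.
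\end{proposition}

\begin{proof}
By linearity we may assume that $\xi$ is a section over $\{p\}\times B$. Then
\eqref{riccati} gives
$$\sigma(\xi u(p))=t^e\bigl(\nabla\sigma(\alpha)-\sigma(\nabla\alpha)\bigr).$$
Both terms in the bracket have order at least $-e-1$, by Lemmas~\ref{szego}
and~\ref{variation}.
\end{proof}

\begin{corollary}\label{linear}
If $\fg_Kv=E_K$ for every nonzero $v\in E_K$, then $\mult_0\Theta=h^0(E)$.
\end{corollary}

\begin{proof}
Apply the hypothesis to a specialization of $\bar u$. Since rank can only drop under
specialization, the map $\fg_p\to\cE_p$, $\xi\mapsto\xi u(p)$, is surjective modulo $t$ for
almost all $p$. For these $p$ it is surjective. Proposition~\ref{first} and
Lemma~\ref{szego}(iii) now give $e=1$.
\end{proof}

The hypothesis holds for the standard representations of $\mathrm{GL}_n$, of $\mathrm{SL}_n$
with $n\geq2$, and of $\mathrm{Sp}_{2n}$. So Corollary~\ref{linear} contains the theorems of
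Riemann and Laszlo, together with their symplectic version.

\section{The orthogonal case}

In this section $\cE$ carries a nondegenerate symmetric bilinear form $(\,,\,)$ with values in
the pullback of $\omega_C$, and $\fg$ acts by skew endomorphisms. The form gives a perfect
pairing on each $\cE_p$. By Serre duality it also identifies $H^1(E)$ with the dual of
$H^0(E)$. Put $m=m(E)$.

\begin{definition}
We call $\fg$ \textsl{transitive} if every nonzero $v\in E_K$ satisfies $\fg_Kv=v^\perp$ and
$v^\perp\not\subseteq Kv$.
\end{definition}

The second condition always holds for $n\geq3$. For $n=2$ it says that $(v,v)\neq0$, and it
excludes $n=1$. We shall prove the following.

\begin{theorem}\label{orth}
Suppose that $\cE$ is $\fg$-complete and that $\fg$ is transitive. Then $t^2T=0$, and
$$\mult_0\Theta=\max\{h,2m\}.$$
\end{theorem}

\subsection{The lower bound}

The argument is that of \cite[Theorem 2.3]{CMF}, and it does not use $\fg$.

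\begin{lemma}\label{lower}
We have $\mult_0\Theta\geq\max\{h,2m\}$.
\end{lemma}

\begin{proof}
Let $\nabla$ be a local derivation along a vector field $\partial$. Then
$$\partial(s,s')-(\nabla s,s')-(s,\nabla s')=(\phi s,s')$$
for a self-adjoint endomorphism $\phi$, and $\nabla+\frac12\phi$ preserves the form. Hence
every Kodaira--Spencer class is represented by a cocycle of skew endomorphisms $\xi_{ij}$.

Let $M\subseteq E$ be a line subbundle with $h^0(M)=m$. Any two sections $s,s'$ of $M$ are
proportional over $K$, so that $(\xi_{ij}s,s')=0$. Extend a basis of $H^0(M)$ to a basis of
$H^0(E)$, and use the dual basis of $H^1(E)$. The upper left $m\times m$ block of $A$ then has
entries in $\fm^2$. If $2m>h$, every term in the expansion of $\det A$ contains at least
$2m-h$ entries of this block. It therefore has order at least $h+(2m-h)=2m$.
\end{proof}

\subsection{The first variation}

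Assume from now on that $\fg$ is transitive. We need the skew symmetry of the Szeg\H o kernel.

\begin{lemma}\label{skew}
\begin{enumerate}
\item[\rm(i)] If $p\neq q$, $\mu\in\cE_p$ and $\lambda\in\cE_q$, then
$$(\sigma(\lambda)(p),\mu)=-(\sigma(\mu)(q),\lambda).$$
\item[\rm(ii)] We have $(\bar u(a),\bar\alpha)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the residue theorem for the differential $(\sigma(\lambda),\sigma(\mu))$ on
$C_F$.

For (ii), let $U$ be an affine neighborhood of $a$, and let $\tilde\alpha$ be a section of
$\cE_R(a)$ over $U_R$ with residue $\alpha$. Then $r=\sigma(\alpha)-\tilde\alpha$ is regular
on $U_F$, and $t^er$ reduces to $\bar u$. The differential $(\sigma(\alpha),\sigma(\alpha))$
has no pole other than $a$, so that
$$0=\Res_a(\tilde\alpha,\tilde\alpha)+2(r(a),\alpha).$$
The first term lies in $R$. Multiplying by $t^e$ and reducing modulo $t$ gives (ii).
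\end{proof}

Call a point $p\neq a$ \textsl{good} if $\bar u(p)\neq0$, the reduction of $\fg_pu(p)$ is all
of $\bar u(p)^\perp$, and $\bar u(p)^\perp\not\subseteq k\bar u(p)$. These are open
conditions on the vector $\bar u(p)$. By transitivity, a specialization of $\bar u$ satisfies
them at almost all $p$. Hence almost all points are good.

For a good point $p$, let $N_p=u(p)^\perp\subseteq\cE_p$. This is a direct summand of rank
$n-1$, and $N_p=\fg_pu(p)$ by Nakayama's lemma. Since $N_p$ is dual to $\cE_p/Ru(p)$, every
$x\in\cE_p\otimes F$ satisfies
\begin{equation}\label{dual}
\nu(u(p)\wedge x)=\min_{\mu\in N_p}\nu\bigl((x,\mu)\bigr).
\end{equation}

\begin{proposition}\label{estimates}
\begin{enumerate}
\item[\rm(i)] If $p$ is good and $\mu\in N_p$, then $\nu(\sigma(\mu))\geq-1$.
\item[\rm(ii)] For $\lambda\in\Lambda\otimes F$,
$\nu(u\wedge\sigma(\lambda))\geq\nu(\lambda)-1$.
\item[\rm(iii)] For $\lambda,\lambda'\in\Lambda\otimes F$,
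$$\nu(\sigma(\lambda)\wedge\sigma(\lambda'))\geq\nu(\lambda)+\nu(\lambda')-e-1.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Proposition~\ref{first}.

In (ii) we may assume by linearity that $\lambda\in\cE_q$ and $\nu(\lambda)=0$. Let $p\neq q$
be good and let $\mu\in N_p$. By (i), \eqref{values} and Lemma~\ref{skew}(i), the scalar
$(\sigma(\lambda)(p),\mu)$ has order at least $-1$. By \eqref{dual}, the value of
$u\wedge\sigma(\lambda)$ at $p$ has order at least $-1$. This holds for almost all $p$, so
(ii) follows from \eqref{values}.

In (iii) we may assume that $\nu(\lambda)=\nu(\lambda')=0$. The section $u$ is part of a
basis of $\cE$ over $\widetilde R$. By (ii) and Lemma~\ref{szego}(ii), we can write
$\sigma(\lambda)=fu+r$ and $\sigma(\lambda')=f'u+r'$, where $f,f'$ are rational functions of
order at least $-e$ and $r,r'$ have order at least $-1$. Expanding the wedge product gives
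(iii).
\end{proof}

\subsection{The second variation}

Choose a good point $b$ and a vector $\beta\in\cE_b$ such that $(u(b),\beta)$ is a unit. Put
$u'=t^e\sigma(\beta)$, so that $\nu(u')\geq0$. By Lemma~\ref{skew},
$(\bar u'(a),\bar\alpha)\neq0$ whereas $(\bar u(a),\bar\alpha)=0$. Therefore
\begin{equation}\label{indep}
\bar u'\notin k\bar u.
\end{equation}
On the other hand, Proposition~\ref{estimates}(ii) gives
\begin{equation}\label{close}
\nu(u\wedge u')\geq e-1.
\end{equation}
The main step is to differentiate this last inequality.

\begin{proposition}\label{second}
If $q\neq b$ is good and $\mu\in N_q$, then
$$\nu(u\wedge\sigma(\mu))\geq e-2.$$
\end{proposition}

\begin{proof}
For $e=1$ this is contained in Proposition~\ref{estimates}(ii), so let $e\geq2$. By linearity
we may assume that $\mu=\xi u(q)$, where $\xi$ is a section of $\fg$ over $\{q\}\times B$. Let
$\nabla$ be the derivation given by Lemma~\ref{variation}, and put $s=\sigma(\alpha)$ and
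$s'=\sigma(\beta)$. By \eqref{riccati},
\begin{align*}
\nabla(s\wedge s')={}&\sigma(\nabla\alpha)\wedge s'+s\wedge\sigma(\nabla\beta)\\
&+\sigma(\xi s(q))\wedge s'+s\wedge\sigma(\xi s'(q)).
\end{align*}
The left side and the first two terms on the right have order at least $-e-2$, by
Proposition~\ref{estimates}(iii) and because $\nabla$ lowers orders by at most one.
Multiplying by $t^{2e}$, we find that
\begin{equation}\label{twoterms}
\nu\bigl(\sigma(\mu)\wedge u'+u\wedge\sigma(\xi u'(q))\bigr)\geq e-2.
\end{equation}

By \eqref{close} and \eqref{values}, we can write $u'(q)=c\,u(q)+r$ with $c\in R$ and
$\nu(r)\geq e-1$. Then $\sigma(\xi u'(q))=c\,\sigma(\mu)+\sigma(\xi r)$. The section
$u\wedge\sigma(\xi r)$ has order at least $e-2$, by Proposition~\ref{estimates}(ii). So
\eqref{twoterms} becomes
$$\nu\bigl(\sigma(\mu)\wedge(u'-cu)\bigr)\geq e-2.$$

Using \eqref{close} again, write $u'-cu=fu+r'$ with $f\in\widetilde R$ and
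$\nu(r')\geq e-1\geq1$. The left side is nonzero modulo $t$ by \eqref{indep}, so $f$ is a
unit. Finally, $\sigma(\mu)\wedge r'$ has order at least $e-2$, by
Proposition~\ref{estimates}(i). Hence so does $\sigma(\mu)\wedge u$.
\end{proof}

\begin{corollary}\label{etwo}
We have $e\leq2$.
\end{corollary}

\begin{proof}
Let $q\neq b$ be good, and choose $\mu\in N_q$ with $\bar\mu\notin k\bar u(q)$. The residue
of $u\wedge\sigma(\mu)$ at $q$ is $u(q)\wedge\mu$, which has order $0$. By
Proposition~\ref{second} it has order at least $e-2$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{orth}]
By Lemmas~\ref{length} and~\ref{lower} and Corollary~\ref{etwo}, it remains to show that
$\ell(T)\leq2m$ when $e=2$. Put
$$W=\{s\in H^0(E_k): s\wedge\bar u=0\}.$$
A basis of $W$ specializes to linearly independent sections of $E$ whose pairwise wedge
products vanish. These sections lie in a line subbundle of $E$. Hence $\dim_kW\leq m$.

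Let $\Lambda'\subseteq\Lambda$ be the sum of $t\Lambda$ and of the $N_q$, for all good
$q\neq b$, and let $T'=\delta(\Lambda')$. We show that both $T'$ and $T/T'$ have length at
most $\dim_kW$.

Every $\lambda\in\Lambda'$ satisfies
$$\nu(\sigma(\lambda))\geq-1\qquad\text{and}\qquad\nu(u\wedge\sigma(\lambda))\geq0.$$
For $\lambda\in t\Lambda$ this follows from Lemma~\ref{szego}(ii) and
Proposition~\ref{estimates}(ii). For $\lambda\in N_q$ it follows from
Propositions~\ref{estimates}(i) and~\ref{second}. The residues of $t\sigma(\lambda)$ are
divisible by $t$, so its reduction is a regular section of $E_k$. By the second inequality
this section lies in $W$. We obtain an $R$-linear map $\Lambda'\to W$, whose kernel is
$\Lambda'\cap\ker\delta$ by Lemma~\ref{szego}(i). Thus $T'$ embeds in $W$.

Since $\delta$ is surjective, $T'$ contains $tT$. So $T/T'$ is the quotient of $H^1(E_k)$ by
the coboundaries of the subspaces $\bar u(q)^\perp$, for good $q\neq b$. Under Serre duality,
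a section $s\in H^0(E_k)$ pairs with the coboundary of a vector $\bar\mu$ at $q$ to give
$\pm(s(q),\bar\mu)$. The dual of $T/T'$ therefore consists of the sections $s$ with
$s(q)\in k\bar u(q)$ for all good $q\neq b$. There are infinitely many such points, so this
space is $W$.

It follows that $\ell(T)\leq2\dim_kW\leq2m$.
\end{proof}

The theorem determines the module $T$ completely:
$$T\cong(R/t)^{h-j}\oplus(R/t^2)^{j},\qquad j=\max\{0,2m-h\}.$$
It also gives the equation of the tangent cone, as Kempf \cite{Ke} did for Jacobians and
Casalaina-Martin \cite[\S6]{CM1} did for certain points of Prym theta divisors.

\begin{corollary}\label{cone}
Keep the hypotheses of Theorem~\ref{orth}.
\begin{enumerate}
\item[\rm(i)] If $2m\leq h$, the tangent cone of $\Theta$ at $0$ is defined by the
determinant of the linear part of $A$. This is the square of the Pfaffian of the skew form on
$H^0(E)$ given by cup product with the Kodaira--Spencer class.
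\item[\rm(ii)] If $2m>h$, there is a unique line subbundle $M\subseteq E$ with $h^0(M)=m$.
Write $A$ in blocks $A_{11},A_{12},A_{21},A_{22}$ as in the proof of Lemma~\ref{lower}, with
$A_{11}$ of size $m\times m$. The tangent cone is defined by
$$\det\begin{pmatrix}A_{11}^{(2)}&A_{12}^{(1)}\\ A_{21}^{(1)}&0\end{pmatrix},$$
where a superscript $(d)$ denotes the part of degree $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) holds because $\det A$ has order exactly $h$. In (ii), $M$ is unique because two
distinct line subbundles have no nonzero section in common. A term of $\det A$ containing $i$
entries of $A_{22}$ contains $2m-h+i$ entries of $A_{11}$, and so has order at least $2m+i$.
The displayed determinant is therefore the part of $\det A$ of degree $2m$, which is nonzero
by Theorem~\ref{orth}.
\end{proof}

\begin{remark}
Sections 1 and 2 use nothing about the ground field except that it is algebraically closed
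and of characteristic different from $2$. So Theorem~\ref{orth} holds over every such field.
\end{remark}

\section{The proof of Theorem~\ref{pfaff}}

\subsection{Orthogonal groups and $G_2$}

Let $G$ and $V$ be as in Theorem~\ref{pfaff}. In each case
\begin{equation}\label{orbits}
(\Lie G)\,v=v^\perp\quad\text{for every nonzero }v\in V.
\end{equation}
For $\mathfrak{so}_n$, take $w\in v^\perp$ and choose $y$ with $(v,y)=1$. Then
$x\mapsto(x,y)w-(x,w)y$ is skew and sends $v$ to $w$. For $G_2$, every nonzero orbit in
$\CC^7$ has dimension six: a non-isotropic vector has stabilizer $\mathrm{SL}_3$, and the
nonzero isotropic vectors form the orbit of a highest weight vector. So the inclusion
$(\Lie G)\,v\subseteq v^\perp$ is an equality.

Choose a smooth morphism $B\to\Bun_G$, with $B$ connected and affine, taking $0$ to $P$. Let
$\cP$ be the corresponding $G$-bundle on $C\times B$, and put $\cE=\cP(V)\otimes\kappa$ and
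$\fg=\ad\cP$. By smoothness, the Kodaira--Spencer map $T_B\to R^1\mathrm{pr}_{B*}\ad\cP$ is
surjective. Since $B$ is affine, $\cE$ is $\fg$-complete.

Applying \eqref{orbits} at a general point of $C$ shows that $\fg_Kv=v^\perp$ for every
nonzero $v\in E_K$. As $\dim V\geq3$, it follows that $\fg$ is transitive. The determinant
divisor on $B$ is the pullback of $2\Xi$, and Theorem~\ref{orth} gives
$$2\mult_P\Xi=\max\{h^0(E),2m(E)\}.$$
This proves Theorem~\ref{pfaff}.\qed

\begin{corollary}
In the situation of Theorem~\ref{pfaff}, suppose that $g\geq2$ and that $E$ is semistable of
rank $n$. Then $\mult_P\Xi\leq n(g+1)/4$. If $\mult_P\Xi>\frac12h^0(E)$, then
$\mult_P\Xi\leq(g+1)/2$.
\end{corollary}

\begin{proof}
The bundle $E$ has slope $g-1$, so its line subbundles have degree at most $g-1$. By
Clifford's theorem, $m(E)\leq(g+1)/2$. A semistable bundle of rank $n$ and degree $d$, with
slope between $0$ and $2g-2$, has at most $\frac d2+n$ independent sections
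\cite[Theorem 2.1]{BGN}. Hence $h^0(E)\leq n(g+1)/2$.
\end{proof}

\begin{remark}
(i) The first bound is attained for even $n$ on a hyperelliptic curve of odd genus. Take $P$
trivial and $\kappa=\frac{g-1}2\,g^1_2$.

(ii) The term $m(E)$ can exceed $\frac12h^0(E)$ at semistable points of arbitrarily large
rank. Let $\kappa$ be an even theta characteristic with $h^0(\kappa)>0$, let $L$ be a general
line bundle of degree $g-1$, and let $E=\kappa\oplus(L\oplus\omega_C\otimes L^{-1})^{\oplus r}$
with $r\geq1$. This comes from a $\Spin_{2r+1}$-bundle $P$, and $\mult_P\Xi=h^0(E)$.

(iii) Let $C=\PP^1$, and let $P$ be the $\Spin_{2r}$-bundle given by integers
$a_1\geq\dots\geq a_r\geq0$ with even sum, where $r\geq2$. Then
$E=\bigoplus_i\cO(a_i-1)\oplus\cO(-a_i-1)$, and the multiplicity is
$\max\{\frac12\sum a_i,\,a_1\}$.
\end{remark}

\subsection{Prym varieties of higher rank}

Let $\pi\colon\widetilde C\to C$ be a double cover by a smooth connected curve, \'etale or
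not, with involution $\tau$. A \textsl{hermitian bundle} is a vector bundle $L$ on
$\widetilde C$ with a perfect pairing $L\otimes\tau^*L\to\omega_{\widetilde C}$ such that
$\langle s',s\rangle=\tau^*\langle s,s'\rangle$. Here $\langle s,s'\rangle$ denotes the image
of $s\otimes\tau^*s'$. If $\pi$ is \'etale, the hermitian line bundles are those of norm
$\omega_C$. In higher rank, hermitian bundles are twists of the anti-invariant bundles whose
moduli and Pfaffian divisors were studied by Zelaci \cite{Ze}.

The first order deformations of a hermitian bundle $L$ are given by $H^1(C,\fg)$, where
$\fg\subseteq\pi_*\End L$ is the bundle of skew-hermitian endomorphisms. Call a family
\textsl{versal} at $L$ if its Kodaira--Spencer map is onto this space.

\begin{theorem}\label{herm}
Consider a family of hermitian bundles of any rank over a smooth connected variety. Suppose
that it is versal at $L$ and that its general member has no sections. Then the multiplicity
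of the determinant divisor at $L$ is the largest of the numbers $h^0(L)$ and $2h^0(M)$, where
$M$ runs over the line bundles on $C$ admitting a nonzero map $\pi^*M\to L$.
\end{theorem}

\begin{proof}
Put $E=\pi_*L$. The differential $(s,s')=\langle s,s'\rangle+\langle s',s\rangle$ is
$\tau$-invariant, and so is a section of $\omega_C$. This symmetric form on $E$ is
nondegenerate, by duality for the finite map $\pi$. The construction works in families. After
shrinking the base, the resulting family of orthogonal bundles is complete with respect to the
skew-hermitian endomorphisms. By adjunction, $m(E)$ is the largest of the numbers $h^0(M)$ in
the statement. In view of Theorem~\ref{orth}, it remains to check transitivity.

Fix a nonzero rational differential on $C$. Then $E_K$ is a vector space over the field
$\CC(\widetilde C)$, with a nondegenerate hermitian form which is linear in the first
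variable. Let $v\neq0$, and choose $y$ with $\langle v,y\rangle=1$. If $(w,v)=0$, then
$c=\langle w,v\rangle$ satisfies $\tau^*c=-c$. Hence the endomorphism
$$x\mapsto\langle x,y\rangle w-\langle x,w\rangle y-c\langle x,y\rangle y$$
is skew-hermitian, and it sends $v$ to $w$. Thus $\fg_Kv=v^\perp$. If $L$ has rank at least
two, then $E$ has rank at least four. If $L$ has rank one, then
$(v,v)=2\langle v,v\rangle\neq0$. In both cases $v^\perp\not\subseteq Kv$.
\end{proof}

For an \'etale cover and rank one, the determinant divisor is twice the Prym theta divisor
\cite{Mu}, and we recover Theorem~\ref{prym}.

\section{The proof of Theorem~\ref{hecke}}

\subsection{Elementary modifications}

Let $G$ be simple and simply connected, and let $\Gr_G=G(\CC((z)))/G(\CC[[z]])$ be its affine
Grassmannian. Fix a $G$-bundle $P$, a point $p\in C$, and a trivialization of $P$ over the
formal disk at $p$. Regluing defines a morphism $\Gr_G\to\Bun_G$ which takes the base point
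to $P$. By a \textsl{long root vector} we mean an element of the adjoint orbit of a highest
root vector. We use two known facts.

\begin{enumerate}
\item[(a)] The group $\Pic\Gr_G$ is infinite cyclic. If $X$ is a long root vector, the map
$x\mapsto\exp(xX/z)$ extends to a morphism $\PP^1\to\Gr_G$. Its image is a translate of the
Schubert curve, and the ample generator has degree one on it \cite{KNR}.
\item[(b)] The positive generator $\cL$ of $\Pic\Bun_G$ pulls back to the ample generator of
$\Pic\Gr_G$ \cite{LS,So}.
\end{enumerate}
Fact (b) is usually stated for the trivial bundle. Since every $P$ is trivial on $C-\{p\}$
\cite{DS}, the general case differs from that one by a translation of $\Gr_G$.

The bundle corresponding to $\exp(X/z)$ is an \textsl{elementary modification} of $P$ at $p$.
The rational curves in (a) are the analogues for $G$ of the Hecke curves of Narasimhan and
Ramanan \cite{NR}.

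Now take distinct points $p_1,\dots,p_N$, trivializations at these points, and long root
vectors $X_1,\dots,X_N$. Simultaneous regluing by the $\exp(x_iX_i/z_{p_i})$ gives a morphism
$$\varphi\colon(\PP^1)^N\to\Bun_G,\qquad\varphi(0)=P.$$
Up to sign, its differential at $0$ takes $\partial/\partial x_i$ to the coboundary
$[X_i]\in H^1(\ad P)$ of the polar part $X_i/z_{p_i}$.

\begin{lemma}\label{multi}
On $\CC^N\subseteq(\PP^1)^N$, a section of $\cL$ pulls back under $\varphi$ to a polynomial of
degree at most one in each variable.
\end{lemma}

\begin{proof}
By (a) and (b), $\varphi^*\cL$ has degree one on each coordinate axis. Hence it is
$\cO(1,\dots,1)$.
\end{proof}

\begin{lemma}\label{chart}
The data can be chosen so that $\varphi$ is smooth at $0$ and the points $p_i$ avoid a given
finite subset of $C$.
\end{lemma}

\begin{proof}
We must make the classes $[X_i]$ span $H^1(\ad P)$. Suppose that those chosen so far do not.
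By Serre duality they are annihilated by a nonzero $\psi\in H^0(\ad P\otimes\omega_C)$.
Choose a new point $p$, outside the given finite set, with $\psi(p)\neq0$. The long root
vectors span $\Lie G$, so one of them, say $X$, pairs nontrivially with $\psi(p)$. The class
$[X]$ at $p$ then enlarges the span.
\end{proof}

\subsection{Completion of the proof}

Let $\Theta$ be the divisor of a nonzero section of $\cL$, and put $d=\mult_P\Theta$. For a
morphism $\varphi$ as above, let $f$ be the polynomial of Lemma~\ref{multi}. It vanishes at
$0$ to order at least $d$, with equality if $\varphi$ is smooth at $0$.

First choose $\varphi$ as in Lemma~\ref{chart}. Then $f$ contains a monomial
$\prod_{i\in I}x_i$ with $|I|=d$, and no monomial of smaller degree. So $f$ is nonzero at the
point with $x_i=1$ for $i\in I$ and $x_i=0$ otherwise. Thus $P$ can be moved off $\Theta$ by
$d$ elementary modifications, at distinct points avoiding any given finite set.

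Conversely, suppose that elementary modifications at $N$ distinct points move $P$ off
$\Theta$. The corresponding polynomial $f$ is nonzero and has degree at most $N$. Hence
$d\leq N$.

It remains to allow several modifications at the same point. Let $P'$ be an elementary
modification of $P$ at $p$. By the first step, $P'$ can be moved off $\Theta$ by
$\mult_{P'}\Theta$ modifications at distinct points other than $p$. By the second step,
$$\mult_P\Theta\leq\mult_{P'}\Theta+1.$$
So every chain of elementary modifications which starts at $P$ and ends outside $\Theta$ has
length at least $d$. This proves Theorem~\ref{hecke}.\qed

\medskip

The proof also extends to all $G$ the classical relation between the tangent cones of the
theta divisor of a Jacobian and the secant varieties of the canonical curve.

\begin{corollary}
Let $d=\mult_P\Theta>0$, and let $X_1,\dots,X_N$ be long root vectors at distinct points of
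$C$. If $N<d$, the class $\sum_i[X_i]\in H^1(\ad P)$ lies on the tangent cone of $\Theta$ at
$P$. If $N=d$, it lies on the tangent cone if and only if the bundle obtained from $P$ by the
corresponding $d$ modifications lies on $\Theta$.
\end{corollary}

\begin{proof}
The part of $f$ of degree $d$ is the pullback of the equation of the tangent cone by the
differential of $\varphi$. If $N<d$, then $f=0$. If $N=d$, then $f$ is a constant multiple of
$x_1\cdots x_d$. In both cases the assertion follows by evaluating at $(1,\dots,1)$.
\end{proof}

For $G_2$, and for $\Spin_n$ with $n\geq7$, the Pfaffian divisor has level one \cite{LS}, so
that Theorems~\ref{pfaff} and~\ref{hecke} both apply. Together they show that the least number
of elementary modifications of $P$ which remove all the sections of $E$ is
$\max\{\frac12h^0(E),m(E)\}$.

\end{document}
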